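\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\begin{document}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\RR{{\cal R}}
\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\Re{\mathop{\rm Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of Shkarin's theorem on pointwise universal
trigonometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shkarin proved that, for sufficiently regular $c_n$, a pointwise
universal trigonometric series with $|a_n|\leq e^{c_{|n|}}$ exists
precisely when $\sum c_n/(n^2+1)=\infty$. We give a short
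self-contained proof, valid for every positive, eventually
non-decreasing sequence $c_n$. The universal series is built directly
from products of truncated binomial expansions and Fej\'er means. No
quasi-analyticity theorem, complex analysis or duality is used.

\bigskip

\noindent{\bf Keywords:} \ Universal series, trigonometric series,
growth of coefficients

\smallskip

\noindent{\bf MSC:} \ 42A10, 30K05
\end{abstract}

\section{Introduction}

We write $\T$ for the unit circle, $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. The space $C(\T)$ of continuous functions
$\T\to\C$ carries the supremum norm $\|\cdot\|$. By an {\it interval}
in $\T$ we mean a closed arc of positive length. For $f\in C(\T)$, a
finite complex Borel measure $\nu$ on $\T$ and $n\in\Z$, we put
$$
\widehat f(n)=\frac1{2\pi}\int_0^{2\pi}f(e^{it})e^{-int}\,dt,\qquad
\widehat\nu(n)=\int_\T z^{-n}\,\nu(dz).
$$

\begin{definition}\rm Given complex numbers $a=\{a_n\}_{n\in\Z}$, let
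$S^a_m(z)=\sum_{|n|\leq m}a_nz^n$. If $J$ is an interval, $\RR_a(J)$
consists of those continuous functions on $J$ to which some
subsequence of $\{S^a_m\}$ converges at every point of $J$. The series
$\sum a_nz^n$ is {\it pointwise universal} if $\RR_a(\T)=C(\T)$.
\end{definition}

The subject goes back to Menshov \cite{men}, who obtained
trigonometric series with $a_n\to0$ that are universal for convergence
almost everywhere, and to Seleznev \cite{sel}, who obtained universal
power series. A survey is given in \cite{bgnp}, and the growth of the
coefficients of universal Taylor series is studied in \cite{mnp}.
Shkarin \cite{sh} determined how large the coefficients must be when
convergence is required everywhere on $\T$.

\begin{definition}\rm Let $c=\{c_n\}_{n\in\Z_+}$ be a sequence of
positive numbers, non-decreasing from some index on. We write
$c\in\Y_-$ if $\sum c_n/(n^2+1)$ converges and $c\in\Y_+$ if it
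diverges.
\end{definition}

\begin{remark}\label{cond}\rm For such $c$ and all large $j$,
$$
2^{-j-2}c_{2^j}\leq\sum_{2^j\leq n<2^{j+1}}\frac{c_n}{n^2+1}\leq
2^{-j}c_{2^{j+1}}.
$$
So $c\in\Y_-$ if and only if $\sum2^{-j}c_{2^j}<\infty$.
\end{remark}

The next two theorems form the main result of \cite{sh}. There they
are stated for the smaller classes $\X_\pm\subset\Y_\pm$, defined by
the additional requirement $n(c_{n+1}-c_n)\to+\infty$.

\begin{theorem}\label{neg} If $c\in\Y_-$ and $|a_n|\leq e^{c_{|n|}}$
for all $n\in\Z$, then $\RR_a(J)$ has at most one element, whatever
the interval $J$. Hence $\sum a_nz^n$ is not pointwise universal.
\end{theorem}

\begin{theorem}\label{pos} For every $c\in\Y_+$ there is a pointwise
universal series $\sum a_nz^n$ with $|a_n|\leq e^{c_{|n|}}$ for all
$n\in\Z$.
\end{theorem}

Taking $c_n=n/\ln n$ and $c_n=C+n/\ln^{1+\epsilon}n$ for $n\geq2$
gives the principal example of \cite{sh}.

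\begin{corollary} The coefficients of a pointwise universal series can
be $O(e^{|n|/\ln|n|})$, but they cannot be
$O(e^{|n|/\ln^{1+\epsilon}|n|})$ for any $\epsilon>0$.
\end{corollary}

In \cite{sh} both theorems rest on a quasi-analyticity theorem
attributed to Mandelbrojt \cite{man}, which is quoted without proof.
Theorem~\ref{pos} is reduced to it by a category argument in a
sequence space and the theorems of Hahn--Banach and Riesz. What that
reduction needs is the uniqueness theorem of Cartwright and Levinson
for functions vanishing on an arc \cite{lev}; for complex-analytic
proofs and Beurling's extension see \cite{koo,pol}.

We replace all of this by one formula. The product (\ref{prod}) below
approximates $e^{ix}$ by exponentials of small frequency and grows in
a controlled way. Substituting it for the exponential in the definition
of $\widehat f(n)$ yields the blocks of a universal series. Beyond
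elementary analysis, we use only Fej\'er's theorem for
Theorem~\ref{pos} and Baire's theorem on an interval for
Theorem~\ref{neg}.

Several of the ideas are borrowed. Section~2 shortens Shkarin's
argument and supplies its test measure by the classical infinite
convolution, as in Ingham \cite{ing}. Covering a fixed distance by many
short Taylor steps is the idea behind the real-variable proofs of the
Denjoy--Carleman theorem by Bang \cite{bang} and Cohen \cite{coh}; see
also the spreading lemma of Borichev, Nazarov and Sodin \cite{bns}.
The use of a linear combination of dilates of $f$ in Lemma~\ref{block}
is modelled on Seeley's extension operator \cite{see}, and joining
blocks into a universal series is standard. The contribution of this
note is Lemma~\ref{exp} with its proof, and its use in
Lemma~\ref{block}. We do not address the question in \cite{sh} of
whether one can also have $a_n=0$ for $n<0$.

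\section{Proof of Theorem~\ref{neg}}

\begin{lemma}\label{bump} If $c\in\Y_-$, then every interval $I$
carries a probability measure $\rho$ such that
$\sum_{n\in\Z}e^{c_{|n|}}|\widehat\rho(n)|<\infty$.
\end{lemma}

\begin{proof} Let $I\supseteq\{e^{it}:|t-t_0|\leq\delta\}$ with
$\delta>0$, and put $r_j=\lceil c_{2^{j+1}}\rceil+j$. By
Remark~\ref{cond}, we can fix $j_0$ such that
$3\sum_{j\geq j_0}2^{-j}r_j\leq\delta$ and $c_n$ is non-decreasing for
$n\geq2^{j_0}$. Let $X$ be a sum of independent random variables, of
which $r_j$ are uniformly distributed on $[-3/2^j,3/2^j]$ for each
$j\geq j_0$. Then $|X|\leq\delta$, so the distribution $\rho$ of
$e^{i(t_0+X)}$ is carried by $I$. If $j\geq j_0$ and
$2^j\leq|n|<2^{j+1}$, independence gives
$$
|\widehat\rho(n)|\leq\biggl|\frac{\sin(3n/2^j)}{3n/2^j}\biggr|^{r_j}
\leq3^{-r_j}\leq3^{-j}e^{-c_{|n|}}.
$$
There are $2^{j+1}$ such $n$, and $\sum2^{j+1}3^{-j}<\infty$.
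\end{proof}

To prove the theorem, suppose that $S^a_{m_k}\to f$ and
$S^a_{n_k}\to g$ pointwise on $J$, where $f\neq g$ are continuous.
Choose $\lambda\in\C$ and an interval $J_0\subseteq J$ on which
$\Re(\lambda f-\lambda g)>1$, and put
$p_k=\lambda(S^a_{m_k}-S^a_{n_k})$. The closed sets
$$
\{z\in J_0:\ \Re p_k(z)\geq1\ \text{for all}\ k\geq l\},\qquad l\in\N,
$$
cover $J_0$, so by Baire's theorem one of them contains an interval
$I$. With $\rho$ from Lemma~\ref{bump}, we get
$\Re\int p_k\,d\rho\geq1$ for all large $k$. But
$\int S^a_m\,d\rho=\sum_{|n|\leq m}a_n\widehat\rho(-n)$ has a finite
limit as $m\to\infty$, and therefore $\int p_k\,d\rho\to0$. This
contradiction proves Theorem~\ref{neg}.

\section{Proof of Theorem~\ref{pos}}

Fix $c\in\Y_+$. Replacing $c_n$ by $\min_{l\geq n}c_l$, which only
lowers finitely many terms, we may assume that $c$ is non-decreasing.
Note that $c_n\to\infty$, since $\sum c_n/(n^2+1)$ diverges.

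\begin{lemma}\label{exp} Let $K\in\N$. There are finite sums
$E_m(x)=\sum_sb_{m,s}e^{isx}$ with frequencies $s\in[0,1/K]$, defined
for all large $m\in\N$, such that

{\rm(i)} $E_m(x)\to e^{ix}$ as $m\to\infty$, uniformly on bounded
subsets of $\R$;

{\rm(ii)} $|E_m(x)|\leq e^{1+c_n/2}$ whenever $n\in\N$ and
$|x|\leq2\pi n$.
\end{lemma}

\begin{proof} For $r\in\Z_+$, truncate the binomial expansion of
$w^{Kr}=(1+(w-1))^{Kr}$ at degree $r$:
$$
B_r(w)=\sum_{l=0}^r\binom{Kr}{l}(w-1)^l.
$$
For $w\in\T$ we have
\begin{equation}\label{two}
|B_r(w)|\leq3^{Kr},\qquad\text{and}\qquad
|B_r(w)-w^{Kr}|\leq|w-1|\ \ \text{if}\ \ |w-1|\leq2^{-K}.
\end{equation}
The first bound holds because $|w-1|\leq2$. For the second, each
omitted power satisfies $|w-1|^l\leq2^{-Kr}|w-1|$, and the binomial
coefficients add up to at most $2^{Kr}$.

Define $r_1,r_2,\ldots\in\Z_+$ by
$r_1+\dots+r_j=\lfloor c_{2^j}/(3K)\rfloor$. By Remark~\ref{cond},
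$$
\sum_{j\geq1}2^{-j}r_j=\frac12\sum_{j\geq1}2^{-j}(r_1+\dots+r_j)=\infty.
$$
Hence the numbers $h=h_m=\bigl(K\sum_{j=1}^m2^{-j}r_j\bigr)^{-1}$ tend
to $0$. For $m$ so large that $2\pi h\leq2^{-K}$, put
\begin{equation}\label{prod}
E_m(x)=\prod_{j=1}^mB_{r_j}(w_j),\qquad\text{where}\quad
w_j=e^{ihx/2^j}.
\end{equation}
The frequencies of $E_m$ lie between $0$ and
$h\sum_{j=1}^m2^{-j}r_j=1/K$. Moreover,
$$
\prod_{j=1}^mw_j^{Kr_j}=e^{ix}\qquad\text{and}\qquad
|w_j-1|\leq2^{-j}h|x|.
$$

(i) If $h|x|\leq2^{-K}$, the second bound in (\ref{two}) applies to
every factor. Thus $u_j=w_j^{-Kr_j}B_{r_j}(w_j)$ satisfies
$|u_j-1|\leq2^{-j}h|x|$, and
$$
|E_m(x)-e^{ix}|=\Bigl|\prod_{j=1}^mu_j-1\Bigr|\leq
\prod_{j=1}^m(1+2^{-j}h|x|)-1\leq e^{h|x|}-1.
$$
Since $h_m\to0$, this proves (i).

(ii) Let $|x|\leq2\pi n$. By the first bound in (\ref{two}) and the
choice of the $r_j$, the factors with $2^j\leq n$ have product of
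modulus at most $3^{c_n/3}\leq e^{c_n/2}$. If $2^j>n$, then
$|w_j-1|\leq2^{-K}n2^{-j}\leq2^{-K}$, so the second bound gives
$|B_{r_j}(w_j)|\leq1+2^{-K}n2^{-j}$. As $\sum_{2^j>n}n2^{-j}\leq2$,
these factors have product of modulus at most $e$.
\end{proof}

\begin{lemma}\label{block} Let $f\in C(\T)$, $N\in\Z_+$ and
$\epsilon>0$, and let $I\subset\T$ be a non-empty open arc. Then there
are $M>N$ and numbers $a_n$ with $|a_n|\leq e^{c_{|n|}}$ such that
$$
\Bigl|f(z)-\sum_{N<|n|\leq M}a_nz^n\Bigr|<\epsilon\qquad\text{for all}\
\ z\in\T\setminus I.
$$
\end{lemma}

\begin{proof} Rotations preserve the moduli of coefficients, so we may
assume that $I$ contains $\Gamma=\{e^{it}:0\leq t\leq2\pi/K\}$ for some
$K\in\N$. Increasing $N$, we may also assume that
$\|f\|(1+e^{1+c_n/2})\leq e^{c_n}$ for $n>N$. With $E_m$ from
Lemma~\ref{exp}, put
$$
d_n=\frac1{2\pi}\int_0^{2\pi}f(e^{it})\bigl(e^{-int}-E_m(-nt)\bigr)\,dt.
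$$
By (i), we can fix $m$ such that $\sum_{|n|\leq N}|d_n|<\epsilon/2$.
By (ii), $|d_n|\leq e^{c_{|n|}}$ for $|n|>N$.

Now $d_n=\widehat f(n)-\widehat\nu(n)$, where $\nu$ is the finite
measure given by
$$
\int_\T g\,d\nu=\sum_s\frac{b_{m,s}}{2\pi}\int_0^{2\pi}g(e^{ist})
f(e^{it})\,dt,\qquad g\in C(\T).
$$
Since $0\leq s\leq1/K$, this measure is carried by $\Gamma$. Let
$\Phi_M(z)=\sum_{|n|\leq M}(1-|n|/M)z^n$ be the Fej\'er kernel. As
$M\to\infty$, we have $\Phi_M*f\to f$ uniformly on $\T$, and
$\Phi_M\to0$ uniformly outside any neighborhood of $1$. The set
$\T\setminus I$ is at a positive distance from $\Gamma$, so
$$
\sum_{|n|\leq M}\Bigl(1-\frac{|n|}M\Bigr)d_nz^n=(\Phi_M*f)(z)-
\int_\Gamma\Phi_M(z/\zeta)\,\nu(d\zeta)\longrightarrow f(z)
$$
uniformly on $\T\setminus I$. Take $M>N$ for which the error is less
than $\epsilon/2$ and discard the terms with $|n|\leq N$. This changes
the sum by less than $\epsilon/2$, so $a_n=(1-|n|/M)d_n$ are as
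required.
\end{proof}

It remains to join the blocks. Let $\{f_k\}_{k\in\N}$ be dense in
$C(\T)$ and let $J_k=\{e^{it}:0\leq t\leq2\pi-1/k\}$. Start with
$N_0=0$ and $a_0=0$. Once the $a_n$ with $|n|\leq N_{k-1}$ are chosen,
apply Lemma~\ref{block} to $f_k-S^a_{N_{k-1}}$ with $N=N_{k-1}$,
$\epsilon=1/k$ and $I=\T\setminus J_k$. We obtain $N_k>N_{k-1}$ and
coefficients $|a_n|\leq e^{c_{|n|}}$, $N_{k-1}<|n|\leq N_k$, for which
$$
|S^a_{N_k}-f_k|<1/k\quad\text{on}\ \ J_k.
$$
Given $f\in C(\T)$, choose $k_1<k_2<\dots$ with $\|f_{k_l}-f\|\to0$.
The arcs $J_k$ increase, so $S^a_{N_{k_l}}\to f$ uniformly on each of
them. Their union is $\T$, and Theorem~\ref{pos} follows.

\begin{remark}\rm Since the convergence is uniform on every $J_k$, we
have also recovered the strengthening of Theorem~\ref{pos} noted at the
end of \cite{sh}.
\end{remark}

\begin{remark}\rm This remark is not needed for the proofs. Part II of
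Theorem~Mb, as formulated in \cite{sh}, asserts for $c\in\X_+$ that a
smooth $g$ with $|\widehat g(n)|\leq e^{-c_{|n|}}$ and a zero of
infinite order vanishes identically. Without further regularity of $c$
this is false, as a lacunary example of a familiar kind shows (compare
\cite{see,ai}).

Let $n_1=2$, $n_{k+1}=2^{n_k}$, $c_0=c_1=c_2=1$ and
$c_n=\frac k8\ln(nn_k)$ for $n_{k-1}<n\leq n_k$. In this range
$c_{n+1}-c_n\geq\frac k8\ln(1+\frac1n)$, and the indices
$n_{k-1}<n\leq2n_{k-1}$ contribute at least $(k\ln2)/40$ to
$\sum c_n/(n^2+1)$. Thus $c\in\X_+$. For $k\leq L$ put
$\beta_{k,L}=\prod_{j\leq L,\,j\neq k}n_j/(n_j-n_k)$. Lagrange
interpolation gives $\sum_{k\leq L}\beta_{k,L}n_k^p=0^p$ for
$0\leq p<L$, where $0^0=1$. The factors with $j>k$ have product at most
$\prod_{l\geq1}(1-2^{-l})^{-1}<4$. For $k\geq4$, each factor with $j<k$
has modulus at most $2n_{k-1}/n_k\leq n_k^{-1/2}$, whence
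$|\beta_{k,L}|\leq4n_k^{-k/4}=4e^{-c_{n_k}}$. So we may let
$L\to\infty$ and obtain $\sum_k\beta_kn_k^p=0^p$ for all $p\in\Z_+$,
with $\beta_k=\lim_L\beta_{k,L}$. The non-zero smooth function
$\sum_k\beta_kz^{n_k}-1$ therefore has a zero of infinite order at $1$,
and a small multiple of it satisfies the coefficient bound.

The results of \cite{sh} are unaffected, because the assertion is
applied there only to functions vanishing on an arc.
\end{remark}

\end{document}
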